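# The González–Mazzeo–Sire dimension restriction is a parity condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** González, Mazzeo and Sire showed that positive fractional $Q$-curvature restricts the dimension of a smooth singular set through the sign of a quotient of Gamma functions. Their proof uses the calculus of polyhomogeneous conormal distributions and the Fourier transforms of homogeneous distributions. We give a short proof that uses neither. The restriction says that two integers have the same parity, and this follows from the signs of the Taylor remainders of $e^{-t}$ and $\cos t$. Growth bounds on the conformal factor replace polyhomogeneity. We also correct the original statement in the case where the quotient vanishes.

## 1. Introduction

### Setting

Let $(M^n,\bar g)$ be a closed Riemannian manifold and $\Lambda\subset M$ a closed smooth submanifold of dimension $k<n$. Put $\Omega=M\setminus\Lambda$ and $r=\operatorname{dist}(\cdot,\Lambda)$. Fix $0<\gamma<n/2$; the endpoint $\gamma=n/2$ is treated in §5. Write
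$$
N=n-k,\qquad \alpha=\frac n2-\gamma,\qquad p=\frac{\alpha+2\gamma}{\alpha},
$$
$$
A=\frac{N-\alpha}{2}=\frac n4-\frac k2+\frac\gamma2,\qquad B=A-\gamma,\qquad G=\frac{\Gamma(A)}{\Gamma(B)}.
$$
A *pole* will mean a pole of $\Gamma$, that is, an integer $\le0$. At poles, $G$ means $\lim_{t\downarrow0}\Gamma(A-t)/\Gamma(B-t)\in[-\infty,\infty]$. Thus $G=0$ exactly when $B$ is a pole and $A$ is not.

Let $P$ be the conformal fractional Laplacian $P_\gamma^{\bar g}$ defined by any fixed asymptotically Poincaré–Einstein filling. Our proof uses only that $P$ is a symmetric classical pseudodifferential operator with principal symbol $|\xi|_{\bar g}^{2\gamma}$ [GZ]. For a positive $u\in C^\infty(\Omega)$, the curvature $Q=Q_\gamma^g$ of $g=u^{4/(n-2\gamma)}\bar g$ is defined by
$$
Pu=Qu^p\quad\text{on }\Omega. \tag{1}
$$

Since $P$ is nonlocal, $u$ must be regarded as a distribution on $M$. Our functions grow like $r^{-\alpha}$, so they are integrable when $\alpha<N$. Otherwise one takes a finite part, as is implicit in [GMS]. We allow any extension, still written $u$, such that
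$$
\langle u,\psi\rangle=\int_\Omega u\psi\quad\text{if }\psi\in C^\infty(M)\text{ is }O(r^m)\text{ for an integer }m\ge0\text{ with }m>\alpha-N. \tag{2}
$$
Finite parts have this property. For $\alpha<N$ it just says that $u$ is the given $L^1$ function.

### Previous results

The main theorem of González, Mazzeo and Sire [GMS, Theorem 1.1] assumes that $g$ is complete, that $u$ is polyhomogeneous along $\Lambda$ with leading exponent $-\alpha$, and that $Q>0$. It asserts that $G>0$. It also asserts that if $k<(n-2\gamma)/2$, then $u$ has a unique distributional extension solving (1) on $M$.

Their proof quotes the conormal calculus to expand $Pu$ and reduce to a flat model. It then computes the leading coefficient by applying the formula for the Fourier transform of $|z|^s$ twice. I know of no other proof. The theorem is restated in [Go] and used in [JQSX, Corollary 6.2]. Chan and DelaTorre [CD] observed that $G=0$ should be allowed, in view of solutions with logarithmic corrections.

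There are related results under other hypotheses. Dimension bounds for rough singular sets, assuming a sign for the scalar curvature, are in [SY, MQ] for $\gamma=1$, in [CHY] for $\gamma=2$, and in [Z] for $1<\gamma<2$. Removability in $\mathbb R^n$, for $Q$ between two positive constants, is proved in [AGHW].

### The result

Let $\Sigma_\varepsilon$ be the shell $\{\varepsilon<r<2\varepsilon\}$. In place of polyhomogeneity, we assume that for some $\ell\ge0$ and all small $\varepsilon$,
$$
c\,\varepsilon^{-\alpha}|\log\varepsilon|^\ell\le \frac1{|\Sigma_\varepsilon|}\int_{\Sigma_\varepsilon}u\le\sup_{\Sigma_\varepsilon}u\le C\,\varepsilon^{-\alpha}|\log\varepsilon|^\ell. \tag{3}
$$
Here and below, $c$ and $C$ are positive constants.

A positive polyhomogeneous function with leading exponent $-\alpha$ satisfies (3). Indeed, it equals $r^{-\alpha}|\log r|^\ell(a+o(1))$ for some continuous $a\ge0$, $a\not\equiv0$, on the unit normal bundle of $\Lambda$.

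**Theorem.** *Assume (1)–(3) and $Q\ge0$.*

*(a) $G\ge0$. Hence $G>0$ unless $B$ is a pole and $A$ is not.*

*(b) If $Q\ge c>0$ near $\Lambda$, then $G>0$ without exception.*

*(c) If $k<(n-2\gamma)/2$, then $G>0$, both $u$ and $Qu^p$ are integrable, and $Pu=Qu^p$ in $\mathcal D'(M)$. No other distribution $\tilde u$ extending $u|_\Omega$ satisfies $P\tilde u=Qu^p$.*

Parts (a) and (c) give the theorem of [GMS] for every triple $(n,k,\gamma)$ with $G\ne0$. For every triple with $G=0$ the printed statement is false (§5), and (b) repairs it. In particular, (b) covers constant positive curvature.

The main novelty is the proof. We never expand $u$ or $Pu$, compute a model solution, or continue anything analytically. As a by-product, the theorem needs no information about the derivatives of $u$.

The idea is as follows. To pair $u$ with a narrow Gaussian, one subtracts some number $j$ of Taylor terms, and the remainder has sign $(-1)^j$. To pair $Pu$ with a cosine, one subtracts $J$ terms, and the remainder has sign $(-1)^J$. Since the symbol of $P$ is positive, the first pairing is, to leading order, a positive average of the second. So $j\equiv J \pmod 2$, and this is all that the Gamma inequality says.

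The ingredients are classical. The link between these remainders and the sign of $\Gamma$ is visible in the Cauchy–Saalschütz integral [WW, §12.21]. Lemma 1 uses the usual dyadic decomposition [St, Ch. VI], and Lemma 2 is a cutoff argument like those in [AGHW]. Both lemmas are proved in full.

## 2. One estimate

Use Fermi coordinates $x=(y,z)\in\mathbb R^k\times\mathbb R^N$ on a product $U$ of small balls. Then $r=|z|$, and $|\zeta\cdot dz|_{\bar g}=|\zeta|$ at $z=0$. Put $\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}$ for $\zeta\in\mathbb R^N$.

Let $S^\mu$ be the space of smooth functions $b(x,\zeta)$ that vanish for $x$ outside a compact subset of $U$ and satisfy $|\partial_x^\nu\partial_\zeta^\beta b|\le C_{\nu\beta}\langle\zeta\rangle^{\mu-|\beta|}$.

For $\chi\in C_c^\infty(U)$, the definition of a pseudodifferential operator and its principal symbol [H, §18.1] gives
$$
P(\chi e^{iz\cdot\zeta})=q(x,\zeta)e^{iz\cdot\zeta}+O(\langle\zeta\rangle^{-\infty})\quad\text{in }C^\infty(M), \tag{4}
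$$
where $q-\chi\,(1+|\zeta\cdot dz|_{\bar g}^2)^\gamma\in S^{2\gamma-1}$. By Taylor's formula in $z$,
$$
\langle\zeta\rangle^{-2\gamma}q=\chi+b_0+\sum_{h=1}^N z_hb_h,\qquad b_0\in S^{-1},\quad b_1,\dots,b_N\in S^0. \tag{5}
$$

**Lemma 1.** *Let $b\in S^\mu$ and $\rho\in\mathcal S(\mathbb R^N)$. Let $s\ge0$ and $s>\alpha+\mu$. Then, for $0<\varepsilon\le1$,*
$$
\int\langle u,\,b(\cdot,\zeta)e^{iz\cdot\zeta}\rangle\,\rho(\varepsilon\zeta)\,d\zeta=O(\varepsilon^{-s}).
$$
*The same bound holds for $z_hb$ when $b\in S^{\mu+1}$.*

*Proof.* Let $m$ be the least nonnegative integer greater than $\alpha-N$. Choose $\alpha'$ with $\alpha<\alpha'<\min(N+m,\,s-\mu)$, so that $|u|\le Cr^{-\alpha'}$. Let $\kappa\in C_c^\infty(U)$ equal $1$ on the $x$-support of $b$.

For $f\in\mathcal S(\mathbb R^n)$, let $Tf$ be its Taylor polynomial in $z$ at $z=0$ of degree less than $m$, with $Tf=0$ if $m=0$. For $\lambda\ge1$, (2) and a change of variables give
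$$
|\langle u,\kappa f(y,\lambda z)\rangle|\le C\lambda^{\alpha'-N}\!\int|z|^{-\alpha'}|f-Tf|\,dx+|\langle u,\kappa\,(Tf)(y,\lambda z)\rangle|\le C_f\lambda^{\alpha'-N}. \tag{6}
$$
The integral converges at $z=0$ because $\alpha'<N+m$. Each monomial of $Tf$ has degree at most $\alpha-N<\alpha'-N$. This gives convergence at infinity and bounds the second term. The constant $C_f$ is uniform on bounded subsets of $\mathcal S$.

Now take a standard dyadic partition $1=\sum_\lambda\varphi_\lambda(\zeta)$, $\lambda=1,2,4,\dots$, with $\langle\zeta\rangle\asymp\lambda$ on the support of $\varphi_\lambda$. Rescaling $\zeta$ gives
$$
\int e^{iz\cdot\zeta}\,b(x,\zeta)\rho(\varepsilon\zeta)\varphi_\lambda(\zeta)\,d\zeta=\varepsilon^{-s}\lambda^{N+\mu-s}f(y,\lambda z),
$$
where
$$
f(y,w)=\int e^{iw\cdot\zeta}\;\lambda^{-\mu}b(y,w/\lambda,\lambda\zeta)\;(\varepsilon\lambda)^s\rho(\varepsilon\lambda\zeta)\;\varphi_\lambda(\lambda\zeta)\,d\zeta.
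$$
Uniformly in $\varepsilon$ and $\lambda$, this amplitude has bounded derivatives of every order and bounded support in $(y,\zeta)$. Integration by parts in $\zeta$ shows that $f$ stays bounded in $\mathcal S$.

By (6), the quantity to be estimated is at most $C\varepsilon^{-s}\sum_\lambda\lambda^{\alpha'+\mu-s}$, and this series converges. An extra factor $z_h=w_h/\lambda$ gains $\lambda^{-1}$, which proves the last assertion. ∎

## 3. Testing the equation across $\Lambda$

**Lemma 2.** *Let $0\le\psi\in C_c^\infty(U)$ be $O(r^m)$ for an integer $m\ge0$ with $m>\alpha+2\gamma-N$. Then*
$$
\langle Pu,\psi\rangle=\int_\Omega\psi\,Qu^p<\infty.
$$

*Proof.* Write $\psi=\sum_{|\beta|=m}z^\beta\chi_\beta$ with $\chi_\beta\in C_c^\infty(U)$. Let $\eta\in C_c^\infty(\mathbb R^N)$ be radially nonincreasing and equal to $1$ near $0$. By Fourier inversion,
$$
z^\beta\eta(z/\varepsilon)=\varepsilon^{m+N}\int e^{iz\cdot\zeta}\rho_\beta(\varepsilon\zeta)\,d\zeta\qquad\text{for some }\rho_\beta\in\mathcal S.
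$$
Choose $s$ with $\alpha+2\gamma<s<m+N$. The symmetry of $P$, (4) and Lemma 1 give
$$
\langle Pu,\psi\,\eta(z/\varepsilon)\rangle=O(\varepsilon^{m+N-s})\to0.
$$
Hence $\langle Pu,\psi\rangle=\lim_{\varepsilon\to0}\int\psi\,(1-\eta(z/\varepsilon))\,Qu^p$ by (1). Now apply monotone convergence. ∎

**Proof of (c).** The hypothesis says that $B>0$. So $G>0$ and $\alpha+2\gamma<N$, and in particular $u\in L^1$. Lemma 2 with $m=0$, a partition of unity and linearity show that $Qu^p\in L^1$ and $Pu=Qu^p$ on $M$.

If $\tilde u$ is another extension with $P\tilde u=Qu^p$, then $P(\tilde u-u)=0$. By elliptic regularity, $\tilde u-u$ is smooth. It vanishes on the dense set $\Omega$, so it is zero. ∎

## 4. Comparing signs

Let $j$ and $J$ be the least nonnegative integers such that
$$
2j>\alpha-N=-2A,\qquad 2J>\alpha+2\gamma-N=-2B.
$$
They count the poles in $[A,\infty)$ and $[B,\infty)$. The function $\Gamma$ is positive on $(0,\infty)$ and changes sign exactly at its poles. Therefore
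$$
\operatorname{sign}G=(-1)^{j+J}\qquad\text{whenever }G\ne0. \tag{7}
$$
The case $J=0$ is part (c), so assume $J\ge1$.

Define the Taylor remainders $E_j$ and $F_J$ by
$$
e^{-t}=\sum_{0\le h<j}\frac{(-t)^h}{h!}+(-1)^jE_j(t),\qquad 
\cos t=\sum_{0\le h<J}\frac{(-t^2)^h}{(2h)!}+(-1)^JF_J(t). \tag{8}
$$
We have $E_0=e^{-t}$ and $F_1=1-\cos t$. Also $E_{h+1}'=E_h$ and $F_{h+1}''=F_h$, with zero initial data at $t=0$. Hence $E_j>0$ on $(0,\infty)$ and $F_J\ge0$ on $\mathbb R$.

Take $\rho(\zeta)=(4\pi)^{-N/2}e^{-|\zeta|^2/4}$, so that $\int e^{iz\cdot\zeta}\rho(\varepsilon\zeta)\,d\zeta=\varepsilon^{-N}e^{-r^2/\varepsilon^2}$. Introduce the positive radial measure
$$
d\omega_\varepsilon=\varepsilon^\alpha\langle\zeta\rangle^{-2\gamma}\rho(\varepsilon\zeta)\,d\zeta .
$$
Let $0\le\chi\in C_c^\infty(U)$. Pair (4) with $u$, integrate against $\omega_\varepsilon$, and insert (5). Lemma 1, with $\mu=-1$ and $\max(0,\alpha-1)<s<\alpha$, gives
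$$
\int\langle Pu,\chi\cos(z\cdot\zeta)\rangle\,d\omega_\varepsilon(\zeta)=\varepsilon^{\alpha-N}\langle u,\chi e^{-r^2/\varepsilon^2}\rangle+o(1)\qquad(\varepsilon\to0). \tag{9}
$$

Insert (8) on both sides. The two remainders are $O(r^{2J})$ and $O(r^{2j})$. So Lemma 2 and (2) turn their pairings into integrals of nonnegative functions, and we obtain
$$
\boxed{\;(-1)^JY_\varepsilon=(-1)^jX_\varepsilon+R_\varepsilon,\qquad X_\varepsilon,\ Y_\varepsilon\ge0,\;} \tag{10}
$$
where
$$
X_\varepsilon=\varepsilon^{\alpha-N}\!\int_\Omega\chi u\,E_j(r^2/\varepsilon^2),\qquad 
Y_\varepsilon=\int_\Omega\chi\,Qu^pK_\varepsilon(r),\qquad 
K_\varepsilon(|z|)=\int F_J(z\cdot\zeta)\,d\omega_\varepsilon(\zeta).
$$

The error $R_\varepsilon$ consists of the $o(1)$ in (9) and the two polynomial parts.

- The exponential contributes nothing if $j=0$, and $O(\varepsilon^{\alpha-N-(2j-2)})$ otherwise. In the latter case $2j-2\le\alpha-N$, with equality exactly when $A$ is a pole.
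- The cosine contributes $O\big(\int\langle\zeta\rangle^{2J-2}d\omega_\varepsilon\big)$. Here $2J-2-2\gamma\le\alpha-N$, with equality exactly when $B$ is a pole.

Since $\int\langle\zeta\rangle^{t-N}\rho(\varepsilon\zeta)\,d\zeta=O(\varepsilon^{-t})$ for $t>0$, we conclude that
$$
R_\varepsilon=O(1)\ \text{ always},\qquad R_\varepsilon=o(1)\ \text{ if neither $A$ nor $B$ is a pole}. \tag{11}
$$

The quantities $X_\varepsilon$ and $Y_\varepsilon$ are linear in $\chi$ and do not depend on the chart. Summing over charts, we may take $\chi$ in (10) and (11) to be supported in a thin tube and equal to $1$ near all of $\Lambda$.

**Proof of (a).** Suppose $G<0$. Then $j+J$ is odd by (7), so (10) gives $X_\varepsilon\le|R_\varepsilon|$.

If $A$ is not a pole, then neither is $B$, because $G\neq0$. Thus $X_\varepsilon\to0$ by (11). But by (3), the shell $\Sigma_\varepsilon$ alone contributes at least $c$ to $X_\varepsilon$, a contradiction.

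If $A$ is a pole, then $j\ge1$ and $2j-2=\alpha-N$. Since $E_j(t)\ge ct^{j-1}$ for $t\ge1$, we get $X_\varepsilon\ge c\int_{r>\varepsilon}\chi u\,r^{\alpha-N}$. By (3), every small dyadic shell in $\{r>\varepsilon\}$ contributes at least $c$. So $X_\varepsilon\to\infty$, contradicting (11). ∎

**Proof of (b).** By (a), we need only exclude $G=0$. So suppose that $B$ is a pole and $A$ is not. The upper bound in (3) gives
$$
X_\varepsilon\le C\int_{\mathbb R^N}|w|^{-\alpha}\big(|\log\varepsilon|+\big|\log|w|\big|\big)^\ell E_j(|w|^2)\,dw\le C|\log\varepsilon|^\ell .
$$
The integral converges at $0$ because $2j>\alpha-N$. It converges at infinity because either $j=0$ or $2j-2<\alpha-N$.

Next,
$$
\int_{1/2<|\zeta|<1}F_J(w\cdot\zeta)\,d\zeta\ge c|w|^{2J-2}\qquad\text{for }|w|\ge1.
$$
Indeed, the left side is positive and continuous. By (8) and the Riemann–Lebesgue lemma, it is asymptotic to a positive multiple of $|w|^{2J-2}$. Since $2J-2=\alpha+2\gamma-N$, rescaling gives
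$$
\int_{\lambda/2<|\zeta|<\lambda}F_J(z\cdot\zeta)\,d\omega_\varepsilon\ge c\,(\varepsilon\lambda)^\alpha\,r^{\alpha+2\gamma-N}\qquad\text{for }1\le 1/r\le\lambda\le1/\varepsilon. \tag{12}
$$

Taking $\lambda=1/\varepsilon$, we get $K_\varepsilon(r)\ge cr^{p\alpha-N}$ for $\varepsilon\le r\le1$. By $Q\ge c$, (3) and Jensen's inequality, each dyadic shell $\Sigma_\delta$ with $\varepsilon\le\delta\le\sqrt\varepsilon$ contributes at least $c|\log\varepsilon|^{p\ell}$ to $Y_\varepsilon$. Hence $Y_\varepsilon\ge c|\log\varepsilon|^{\ell+1}$. This contradicts $Y_\varepsilon\le X_\varepsilon+O(1)$. ∎

The theorem is proved.

## 5. Two boundary cases of the original statement

Nothing in this section is used above.

### Pointwise positivity does not exclude $G=0$

Take $\gamma=1$ and let $\Lambda$ be a great circle in the round $\mathbb S^4$. Then $A=1$ and $B=0$, so $G=0$. The operator $P=-\Delta+2$ does not depend on the filling.

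The metric $(\sin r)^{-2}\bar g$ is the scalar-flat product $\mathbb H^2\times\mathbb S^2$, so $P(1/\sin r)=0$ on $\Omega$. Therefore $u=1+1/\sin r$ defines a complete metric with $Q=2u^{-3}>0$. This $u$ is polyhomogeneous with leading exponent $-1$, so it is a counterexample to the printed statement.

A similar example exists whenever $G=0$. In that case $A$ is not a pole, so the finite part of $|z|^{-\alpha}$ is a radial homogeneous distribution on $\mathbb R^N$. Its Fourier transform is a multiple of $|\zeta|^{\alpha-N}$. Since $|\zeta|^{2\gamma}|\zeta|^{\alpha-N}=|\zeta|^{-2B}$ is a polynomial, $(-\Delta)^\gamma|z|^{-\alpha}$ is supported in $\{z=0\}$.

Now let $\Lambda$ be an equatorial $\mathbb S^k\subset\mathbb S^n$, use the hyperbolic filling, and put $u_0=(\sin r)^{-\alpha}$. Define finite parts by continuation in the exponent. Under stereographic projection from any point of $\Lambda$, the conformal factor $u_0$ becomes $|z|^{-\alpha}$. By conformal covariance and pseudolocality, $Pu_0$ is bounded on $\Omega$. Since $P1$ is a positive constant, $u=u_0+C$ has $Q>0$ for large $C$.

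### The endpoint $\gamma=n/2$

The statement in [GMS] includes $\gamma=n/2$, where $u^{4/(n-2\gamma)}$ is undefined. The standard interpretation is
$$
g=e^{2u}\bar g,\qquad Pu+\bar Q=Qe^{nu},
$$
with $\bar Q$ smooth. The growth hypothesis becomes $u=|\log r|+O(1)$. Part (c) is then vacuous, and (a) and (b) follow from the same argument.

Indeed, (3) holds with $\alpha=0$ and $\ell=1$. We have $j=0$, $B=-k/2$ and $X_\varepsilon\asymp|\log\varepsilon|$. Replace $Pu$ by $Pu+\bar Q$ and $Qu^p$ by $Qe^{nu}$. Lemmas 1 and 2 are unchanged, and taking $s=0$ gives (9) with error $O(1)$.

If $k$ is odd, then $2J-2-n<-N$, so $R_\varepsilon=O(1)$. Identity (10) forces $J$ to be even, and hence $G>0$.

If $k$ is even, then $G=0$ and $R_\varepsilon=O(|\log\varepsilon|)$. Summing (12) over dyadic $\lambda$ gives $K_\varepsilon(r)\ge cr^{n-N}\log(r/\varepsilon)$ for $\varepsilon\le r\le1$. If $Q\ge c$ near $\Lambda$, then $Qe^{nu}\ge cr^{-n}$ there. So $Y_\varepsilon\ge c|\log\varepsilon|^2$, contradicting (10).
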